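\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal estimates for horocycle maps]{Optimal Sobolev estimates for the cohomological equation of horocycle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact loss of regularity in the cohomological equation of the time-$L$ horocycle map on a finite volume quotient of $\SL(2,\R)$. All unobstructed data in $W^t$ have solutions in $W^s$ if and only if $t\geq\max\{s+1,2s+\frac12\}$, except at the corners $(0,1)$ and $(\frac12,\frac32)$ of this region. These are admissible exactly when the lattice has no holomorphic cusp forms of weight $2$ and $3$, respectively. This closes the gap between the sufficient condition $t>2s+1$ and the necessary condition $t\geq 2s+\frac12$ of Tanis and Wang. For $s>\frac12$ we also find the order of magnitude in $L$ of the best constant at the critical exponent.
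\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many questions about conjugacies, time changes and rigidity lead to a cohomological equation, and their answers depend on how many derivatives are lost in solving it. For higher rank hyperbolic actions, the exponential divergence of orbits is the basis of a well developed theory, see \cite{KS}. Parabolic actions have no such divergence, and they are usually studied through unitary representations.

The model case is the horocycle flow. Flaminio and Forni \cite{FF} showed that invariant distributions are the only obstructions to solving its cohomological equation, and that the solution loses at most $1+\epsilon$ derivatives. Tame estimates of this kind are what an iterative proof of local rigidity requires, see \cite{DK}.

Horocycle maps behave differently. Tanis \cite{Ta} bounded the $W^s$ norm of the solution by the $W^{3s+4}$ norm of the data. Flaminio, Forni and Tanis \cite{FFT} lowered the exponent to $2s+1+\epsilon$ outside the discrete series, and Tanis and Wang \cite{TW} obtained $2s+1+\epsilon$ in all cases, for $s\geq1$. In \cite{TW,TW2} they also showed that no exponent below $2s+\frac12$ is possible. To our knowledge these are the best bounds in the literature.

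\smallskip

In this paper we find all admissible pairs of exponents, endpoints included. For $s>\frac12$ the optimal exponent is $2s+\frac12$. At that exponent we also determine how the constant depends on the time step $L$. For large $L$ it decays like $L^{-1/2}$ if $s<1$ and behaves like $L^{s-3/2}$ if $s>1$. The constants in \cite{TW} grow like $L^{2s-1}$ and $L^{s+\epsilon}$.

We work in the Fourier model of \cite{TW}, which is the Kirillov model, and there the equation amounts to division by $\sin(L\xi/2)$. The earlier arguments in this model estimate the quotient in $L^2$ by a derivative of the data, which costs one power of the representation parameter. We use instead that the Mellin transform of the data is concentrated near two points, so that the Sobolev embedding into $L^\infty$ costs nothing. Dividing a bounded function then costs only half a power. The dependence on $L$ comes from renormalizing by the geodesic flow. It is shown to be optimal by choosing, with Dirichlet's approximation theorem, representations in which many resonances act together.

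Several other ingredients come from earlier work. The half-step shift of the solution and the reduction of low frequencies to the flow are from \cite{FFT}. Summing the data along the two half-orbits is from \cite{Ta}. Our test vectors elaborate on those of \cite{TW,TW2}. The use of the Casimir operator as a differential equation along the geodesic flow goes back to Ratner \cite{Ra} and Burger \cite{Bu}.

\subsection{Results}

We use the basis
\[
X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad V=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
of $\mathfrak{sl}(2,\R)$, and the Laplace and Casimir operators
\[
\triangle=-X^2-2(U^2+V^2),\qquad \Box=-X^2-2(UV+VU).
\]
Let $(\pi,\mathcal H)$ be a unitary representation of $\SL(2,\R)$ on a separable Hilbert space. For $s\geq0$ let $W^s$ be the domain of $(I+\triangle)^{s/2}$, with norm $\norm f_s=\norm{(I+\triangle)^{s/2}f}$. Its dual is $W^{-s}$, and $W^\infty=\bigcap_sW^s$. We say that $\pi$ has \emph{spectral gap} $\mu_0\in(0,1]$ if it has no nonzero invariant vector and the spectrum of $\Box$ does not meet $(0,\mu_0)$. The main example is the space $L^2_0(M)$ of functions of zero average on $M=\SL(2,\R)/\Gamma$, where $\Gamma$ is any lattice.

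Put $h_x=\exp(xV)$ and $f\circ h_x=\pi(h_x)f$. For $L>0$ we study the equation
\begin{equation}\label{eq:map}
f\circ h_L-f=g.
\end{equation}
Let $\Ann_L^t$ be the space of $g\in W^t$ on which every $h_L$-invariant element of $W^{-t}$ vanishes, and define
\[
t(s)=\max\{s+1,\ 2s+\tfrac12\}.
\]
We call a pair $(s,t)$ \emph{exceptional} for $\pi$ in the following two cases:
\begin{itemize}
\item $(s,t)=(0,1)$ and $\pi$ contains a discrete series of weight $2$;
\item $(s,t)=(\frac12,\frac32)$ and $\pi$ contains a discrete series of weight $3$.
\end{itemize}
The discrete series of weight $n$ occurs in $L^2_0(M)$ exactly when $\Gamma$ has a nonzero holomorphic cusp form of weight $n$. For instance, $\SL(2,\Z)$ has no exceptional pair.

\begin{theorem}\label{thm:upper}
Let $\pi$ have spectral gap $\mu_0$. Let $s\geq0$ and $t\geq t(s)$, and assume that $(s,t)$ is not exceptional. Then for every $L>0$ and every $g\in\Ann_L^t$, equation \eqref{eq:map} has a unique solution $f\in W^s$, and
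\[
\norm f_s\leq C\norm g_t ,
\]
where $C$ depends only on $s$, $t$, $L$ and $\mu_0$.
\end{theorem}

No other pair of exponents is admissible.

\begin{theorem}\label{thm:lower}
Let $\mathcal H=L^2_0(M)$, $L>0$ and $s,t\geq0$. If $t<t(s)$, or if $(s,t)$ is exceptional, then there is $g\in\Ann^t_L$ for which \eqref{eq:map} has no solution in $W^s$.
\end{theorem}

As in \cite{FFT,TW}, the dependence on $L$ is measured on the solution shifted by half a step. For $s>0$ set
\[
\omega_s(L)=\begin{cases}
L^{-1}& \text{if } L\leq1,\\
L^{-1/2}& \text{if } L>1 \text{ and } s<1,\\
L^{-1/2}(1+\log L)^{1/2}& \text{if } L>1 \text{ and } s=1,\\
L^{s-3/2}& \text{if } L>1 \text{ and } s>1.
\end{cases}
\]

\begin{theorem}\label{thm:L}
Let $\pi$ have spectral gap $\mu_0$, and let $s>\frac12$. For every $L>0$ and every $g\in\Ann_L^{2s+1/2}$, the solution of \eqref{eq:map} satisfies
\[
\norm{f\circ h_{L/2}}_s\leq C_{s,\mu_0}\,\omega_s(L)\,\norm g_{2s+1/2}.
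\]
If $\mathcal H=L^2_0(M)$, there is $c_{s,\Gamma}>0$ such that for every $L>0$ the best constant in this inequality is at least $c_{s,\Gamma}\,\omega_s(L)$.
\end{theorem}

\begin{remark}
Theorem~1.2 of \cite{TW} bounds the same shifted solution, written there as $f\circ h_{-L/2}$. For $s\geq1$ the bound is a constant times
\[
\frac{1+L^{2s}}{L}\norm{u}_s+L^\epsilon(1+L^s)\norm g_{2s+1+\epsilon},\qquad\text{where } Vu=g.
\]
This follows from Theorem~\ref{thm:L} when $L\geq1$, and from \eqref{eq:twoterm} below when $L\leq1$. We do not determine the best constant for large $L$ when $s\leq\frac12$ or $t>2s+\frac12$.
\end{remark}

\subsection{Direct decompositions and a priori estimates}\label{sec:reduction}

Put
\[
\delta_L=\pi(h_{L/2})-\pi(h_{-L/2}).
\]
With $F=f\circ h_{L/2}$, equation \eqref{eq:map} reads $\delta_LF=g$. The operator $\delta_L$ is injective on $\mathcal H$, as is clear from \eqref{eq:delta} below. Let $C_{s,t}(L)\in[0,\infty]$ be the best constant in
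\begin{equation}\label{eq:apriori}
\norm F_s\leq C_{s,t}(L)\,\norm{\delta_LF}_t,\qquad F\in W^\infty.
\end{equation}
By the Hahn--Banach theorem, $\Ann_L^t$ is the closure of $\delta_LW^\infty$ in $W^t$. So if $C_{s,t}(L)<\infty$, every $g\in\Ann_L^t$ equals $\delta_LF$ for some $F\in W^s$ with $\norm F_s\leq C_{s,t}(L)\norm g_t$. Conversely, if every $g\in\Ann_L^t$ has a solution in $W^s$, then $C_{s,t}(L)<\infty$ by the closed graph theorem. All three theorems are therefore statements about $C_{s,t}(L)$.

The representation $\pi$ is a direct integral of irreducible ones, and the Sobolev norms and $\delta_L$ decompose accordingly. For the upper bounds it suffices to prove \eqref{eq:apriori} in each irreducible component, with a uniform constant.

\section{Proof of Theorem~\ref{thm:upper}}

\subsection{The Fourier model}

Let $H$ be a nontrivial irreducible unitary representation, on which $\Box=1-\nu^2$. By the spectral gap we may assume that
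\[
\nu\in i[0,\infty)\ \cup\ [0,\nu_0]\ \cup\ \{1,2,3,\dots\},\qquad \nu_0=\sqrt{1-\mu_0}<1.
\]
A positive integer $\nu$ corresponds to the discrete series of weight $\nu+1$. Set
\[
\rho=1+|\nu|,\qquad \alpha_\pm=\frac{1\pm\nu}2,\qquad P(z)=(z-\alpha_+)(z-\alpha_-),\qquad\theta=\xi\frac d{d\xi}.
\]
We realize $H$ as $L^2(\Omega,d\xi/|\xi|)$, where $\Omega$ is $\R\setminus\{0\}$ or an open half-line, see Appendix~\ref{app}. The space $H^\infty$ of smooth vectors lies between $C_c^\infty(\Omega)$ and $C^\infty(\Omega)$, and on it
\begin{equation}\label{eq:fields}
V=-i\xi,\qquad X=-2\theta,\qquad U=-i\xi^{-1}P(\theta).
\end{equation}
The operator $\theta$ is skew-adjoint. From \eqref{eq:fields},
\begin{equation}\label{eq:Uk}
U^k=(-i)^k\xi^{-k}P_k(\theta),\qquad P_k(z)=\prod_{j=0}^{k-1}P(z-j),
\end{equation}
and
\begin{equation}\label{eq:delta}
\delta_LF(\xi)=-2i\sin(L\xi/2)F(\xi).
\end{equation}
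The geodesic flow acts by the unitary dilations $S_\lambda v(\xi)=v(\lambda\xi)$, $\lambda>0$. They satisfy
\begin{equation}\label{eq:scaling}
US_\lambda=\lambda S_\lambda U,\qquad VS_\lambda=\lambda^{-1}S_\lambda V,\qquad S_\lambda\delta_L=\delta_{\lambda L}S_\lambda.
\end{equation}
The reflection $\xi\mapsto-\xi$ only changes the signs of $U$ and $V$. When the two half-lines can be treated separately, we write out the positive one.

The notation $A\lesssim B$ means $A\leq CB$, where $C$ depends only on the Sobolev indices, on $\mu_0$ and on fixed cutoff functions. In particular $C$ never depends on $\nu$, $L$ or $\lambda$. Fix an even smooth function $\chi$ with $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and let $\psi(\xi)=\chi(\xi)-\chi(2\xi)$.

For an integer $k$, the norm $\norm v_k$ is equivalent to $\sum_{i+j+l\leq k}\norm{V^iX^jU^lv}$, uniformly in the representation \cite{Ne}. Also $H^\infty$ is a core for the powers of each element of the Lie algebra \cite{Po}. We use interpolation only for linear operators defined on an entire Hilbert scale, and never on a subspace of coboundaries.

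\begin{lemma}\label{lem:basic}
Let $a,c\geq0$, $v\in H^\infty$ and $Y\in\{X,U,V\}$.
\begin{enumerate}
\item[(a)] $\rho^c\norm v_a\lesssim\norm v_{a+c}$, $\ \norm{|Y|^av}\lesssim\norm v_a$, and $\norm{Yv}_a\lesssim\norm v_{a+1}$.
\item[(b)] If $v(\xi)=0$ for $|\xi|<\lambda/2$, then $\lambda^c\norm v_a\lesssim\norm v_{a+c}$.
\item[(c)] $\norm{S_\lambda v}_a\lesssim\max\{\lambda,\lambda^{-1}\}^a\norm v_a$ and $\norm{\pi(h_x)v}_a\lesssim(1+|x|)^{2a}\norm v_a$.
\item[(d)] If $\phi$ and all its derivatives are in $L^2(\R)$, then $\norm{\phi(\xi/\lambda)v}_a\lesssim\norm v_a$ for $\lambda\geq1$.
\item[(e)] If $\nu\geq1$ is an integer and $0\leq\sigma\leq\frac12$, then $\norm{|\xi|^{-\sigma}v}\lesssim\norm{|U|^\sigma v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On vectors of weight $n$ we have $I+\triangle=2-\nu^2+2n^2$, and $|n|\geq\nu+1$ in the discrete series. Hence $I+\triangle\geq\rho^2/4$, which gives the first bound in (a). The rest of (a), and (c), are clear for integer $a$ and follow in general by interpolation. For (b), combine $\lambda^{a+c}\norm v\lesssim\norm v_{a+c}$ with the logarithmic convexity of $a\mapsto\norm v_a$. For (d), write $\phi(\xi/\lambda)=\int k(x)\pi(h_{x/\lambda})\,dx$, where $k$ is integrable against every polynomial, and use (c).

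For (e), let $v$ be a finite sum of weight vectors and $W=\xi^{-1/2}v$. Then $W$ is $\xi^{\nu/2}e^{-\xi}$ times a polynomial, and integration by parts gives
\[
|\langle Uv,v\rangle|=\norm{\theta W}^2+\tfrac14\nu^2\norm W^2.
\]
This proves the case $\sigma=\frac12$ on a core. The other cases follow by interpolation.
\end{proof}

By \eqref{eq:scaling} and Lemma~\ref{lem:basic}(c), the finiteness of $C_{s,t}(L)$ does not depend on $L$.

\subsection{The equation for the flow}

We first show that the derivative $U$ controls all others on a bounded range of $\xi$.

\begin{lemma}\label{lem:local}
For $\phi\in C_c^\infty(\R)$, $a\geq0$ and $v\in H^\infty$,
\[
\norm{\phi v}_a\lesssim\norm{|U|^av}+\rho^a\norm v.
\]
\end{lemma}

\begin{proof}
By interpolation it suffices to show that $\norm{\phi v}_k\lesssim\norm{(\rho+|U|)^kv}$ for integers $k$. From \eqref{eq:fields} we have $[\theta,\phi]=\xi\phi'$ and
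\[
[U,\phi]=-2i\phi'\theta-i\xi\phi'',\qquad U\theta=(\theta+1)U,\qquad\theta^2=\theta-\frac{1-\nu^2}4+i\xi U.
\]
By induction, a word of length at most $k$ in $X,U,V$, applied to $\phi v$, is a finite sum of terms
\[
\nu^p\,\phi_1\,\theta^eU^qv,\qquad e\in\{0,1\},\quad p+e+q\leq k,
\]
with $\phi_1\in C_c^\infty(\R)$ independent of $\nu$. It remains to bound $\phi_1\theta w$ for $w=U^qv$, and we may assume that $\phi_1$ is real. The formula for $\theta^2$ gives
\begin{align*}
\norm{\phi_1\theta w}^2&=-\langle\phi_1^2\theta^2w,w\rangle-2\langle\xi\phi_1'\phi_1\theta w,w\rangle\\
&\lesssim\big(\norm{\phi_1\theta w}+\rho^2\norm w+\norm{Uw}\big)\norm w.
\end{align*}
Hence $\norm{\phi_1\theta w}\lesssim\rho\norm w+\norm{Uw}$.
\end{proof}

The next proposition removes the $\epsilon$ from the estimate of \cite{FF}, except in the discrete series of weight $2s+2$.

\begin{proposition}\label{prop:flow}
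Let $s\geq0$, $u\in H^\infty$ and $g=Vu$. Then
\begin{equation}\label{eq:casimir}
\big|(2s+1)^2-(\re\nu)^2\big|\,\norm{|U|^su}\leq4\norm{|U|^{s+1}g}.
\end{equation}
Moreover, $\norm u_s\lesssim\norm g_t$ for $t\geq s+1$, unless both $t=s+1$ and $\nu=2s+1$.
\end{proposition}

\begin{proof}
By \eqref{eq:fields}, $Ug=-P(\theta+1)u$. Differentiating the identity $|U|^sS_\lambda u=\lambda^sS_\lambda|U|^su$ in $\lambda$ shows that $|U|^su$ is smooth for the dilation group, and that $|U|^s\theta=(\theta+s)|U|^s$ on $H^\infty$. Therefore
\[
|U|^sUg=-(\theta+s+1-\alpha_+)(\theta+s+1-\alpha_-)|U|^su.
\]
Since $\theta$ is skew-adjoint, $\norm{(\theta+z)w}\geq|\re z|\norm w$. This proves \eqref{eq:casimir}.

Suppose that $\nu\neq2s+1$. Among such $\nu$, the coefficient in \eqref{eq:casimir} is bounded below in terms of $s$ and $\mu_0$. We claim that $\rho^s\norm u\lesssim\norm g_{s+1}$. If $\nu\neq1$, this follows from \eqref{eq:casimir} with exponent $0$ and Lemma~\ref{lem:basic}(a). If $\nu=1$, then $s>0$. With $\sigma=\min\{s,\frac12\}$, Lemma~\ref{lem:basic}(e) and \eqref{eq:casimir} give
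\[
\norm u\leq\norm{|\xi|^{-\sigma}u}+\norm{\xi u}\lesssim\norm g_{\sigma+1},
\]
and the claim follows. Lemma~\ref{lem:local} now yields $\norm{\chi u}_s\lesssim\norm g_{s+1}$. The remaining part $(1-\chi)u=i\xi^{-1}(1-\chi)g$ is bounded by Lemma~\ref{lem:basic}(d).

If $\nu=2s+1$ and $t>s+1$, apply what we have proved with $t-1$ in place of $s$.
\end{proof}

\subsection{The equation for the map on a dyadic band}

The half derivative is gained in the following proposition.

\begin{proposition}\label{prop:band}
Let $s\geq0$, $\lambda\geq1$ and $K=\lambda L\geq1$. If $F\in H^\infty$ is supported in $\{\lambda/2\leq|\xi|\leq2\lambda\}$ and $g=\delta_LF$, then
\[
\norm F_s\lesssim K^{-1/2}\norm g_{t(s)}.
\]
\end{proposition}

Fix $\zeta\in C_c^\infty((\frac14,4))$ equal to $1$ on $[\frac12,2]$. We use the Fourier and Mellin transforms
\[
\hat v(x)=\int_\R v(\xi)e^{ix\xi}\,d\xi,\qquad\tilde v(\tau)=\int_0^\infty v(\xi)\xi^{-i\tau}\,\frac{d\xi}\xi.
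\]
Norms of transforms are taken in $L^2$ of Lebesgue measure. Let
\[
m(\tau)=\big(1+|i\tau-\tfrac\nu2|\big)\big(1+|i\tau+\tfrac\nu2|\big),\qquad r=\tfrac12|\im\nu|.
\]
The larger factor of $m$ is at least a constant times $\rho+|\tau|$, so
\begin{equation}\label{eq:m}
m(\tau)\gtrsim(\rho+|\tau|)\big(1+\big||\tau|-r\big|\big).
\end{equation}

\begin{lemma}\label{lem:mellin}
Let $\gamma$ be smooth and supported in $[\frac12,2]$, and let $a\geq0$. Then
\[
\norm{|x|^{2a}\hat\gamma}_{L^2(|x|\geq8\rho)}\lesssim\norm{m^a\tilde\gamma}\lesssim\norm\gamma_a.
\]
\end{lemma}

\begin{proof}
Let $k\geq1$ be an integer. If both numbers $|i\tau\pm\nu/2|$ are at least $2k$, then $m(\tau)^k\lesssim|P_k(i\tau)|$. Otherwise $m(\tau)\lesssim\rho$. By \eqref{eq:Uk}, every $v\in H^\infty$ thus satisfies
\[
\norm{m^k\widetilde{\zeta v}}\lesssim\norm{U^k(\zeta v)}+\rho^k\norm v\lesssim\norm v_k.
\]
Interpolating and taking $v=\gamma$ gives the second inequality.

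For the first, write $\gamma=\zeta\gamma_1+\zeta\gamma_2$, where $\tilde\gamma_1=\one_{|\tau|\leq\rho}\tilde\gamma$ and $\tilde\gamma_2=\one_{|\tau|>\rho}\tilde\gamma$. We have $m\gtrsim(1+|\tau|)^2$ for $|\tau|>\rho$. After the change of variable $\log\xi$, this bounds the Euclidean Sobolev norm of order $2a$ of $\zeta\gamma_2$ by a constant times $\norm{m^a\tilde\gamma}$.

If $|\tau|\leq\rho$ and $|x|\geq8\rho$, the derivative of the phase $\tau\log\xi+x\xi$ has modulus at least $|x|/2$ on the support of $\zeta$, and its higher derivatives are $O(|x|)$. Repeated integration by parts shows that the Fourier transform of $\zeta\xi^{i\tau}$ is $O(|x|^{-N})$ for every $N$. By Mellin inversion,
\[
|\widehat{\zeta\gamma_1}(x)|\lesssim|x|^{-N}\rho^{1/2}\norm{\tilde\gamma}\qquad\text{for }|x|\geq8\rho.
\]
Taking $N$ large completes the proof.
\end{proof}

\begin{lemma}\label{lem:division}
Let $K\geq1$, let $\Phi$ be smooth and supported in $[\frac12,2]$, and let $\gamma=\delta_K\Phi$. For $p,R\geq0$,
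\begin{align}
\norm{|x|^p\hat\Phi}_{L^2(|x|\geq R)}&\lesssim K^{-1}\norm{|x|^{p+1}\hat\gamma}_{L^2(|x|\geq R)},\label{eq:hardy}\\
\norm\Phi&\lesssim(K\rho)^{-1/2}\big(\rho\norm\gamma_{L^\infty}+\norm{\gamma'}_{L^\infty}\big).\label{eq:sup}
\end{align}
\end{lemma}

\begin{proof}
We have $\hat\gamma(x)=\hat\Phi(x-K/2)-\hat\Phi(x+K/2)$. For $x\geq0$ put $x_n=x+(n+\frac12)K$, so that $\hat\Phi(x)=\sum_{n\geq0}\hat\gamma(x_n)$. Since $\sum_nx_n^{-3/2}\lesssim K^{-1}(x+K)^{-1/2}$, the Cauchy--Schwarz inequality gives
\[
x^{2p}|\hat\Phi(x)|^2\lesssim K^{-1}(x+K)^{-1/2}\sum_{n\geq0}x_n^{2p+3/2}|\hat\gamma(x_n)|^2.
\]
Integrate over $x\geq R$ and substitute $y=x_n$ in the $n$-th term. Because
\[
\sum_{n\geq0:\ (n+\frac12)K\leq y}\big(y-(n-\tfrac12)K\big)^{-1/2}\lesssim K^{-1}y^{1/2},
\]
we obtain \eqref{eq:hardy} on $x\geq R$. For $x\leq-R$, sum in the opposite direction.

Next, let $A=\rho\norm\gamma_{L^\infty}+\norm{\gamma'}_{L^\infty}$, and let $d(\xi)$ be the distance from $\xi$ to $\frac{2\pi}K\Z$. The function $\gamma$ vanishes on $\frac{2\pi}K\Z$, so $|\gamma|\leq A\min\{d,\rho^{-1}\}$. Also $|\sin(K\xi/2)|\geq Kd/\pi$. Hence
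\[
|\Phi|\lesssim AK^{-1}\min\{1,(\rho d)^{-1}\}.
\]
The integral of $|\Phi|^2$ over one period of $d$ is $O(A^2K^{-2}\rho^{-1})$, and $O(K)$ periods meet $[\frac12,2]$. This is \eqref{eq:sup}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:band}]
By Lemma~\ref{lem:basic}(d) we may assume that $F$ is supported in $\xi>0$. Put $\Phi=S_\lambda F$ and $\gamma=S_\lambda g$, so that $\gamma=\delta_K\Phi$.

For a Schwartz function $v$, formulas \eqref{eq:fields} and \eqref{eq:scaling} give
\[
\norm{V^iX^jU^lS_{1/\lambda}(\zeta v)}\lesssim\lambda^{i-l}\norm{(\rho+|x|)^{j+2l}\hat v}\leq\norm{w^{i+j+l}\hat v},
\]
where $w(x)=\lambda+\lambda^{-1}(\rho+|x|)^2$. By interpolation, $\norm{S_{1/\lambda}(\zeta v)}_s\lesssim\norm{w^s\hat v}$. Taking $v=\Phi$, we get
\begin{equation}\label{eq:twoparts}
\norm F_s\lesssim(\lambda^s+\lambda^{-s}\rho^{2s})\norm\Phi+\lambda^{-s}\norm{|x|^{2s}\hat\Phi}_{L^2(|x|\geq8\rho)}.
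\end{equation}
By \eqref{eq:hardy}, Lemma~\ref{lem:mellin} and Lemma~\ref{lem:basic}(b),(c), the last term is at most a constant times
\[
\lambda^{-s}K^{-1}\norm\gamma_{s+1/2}\lesssim K^{-1}\lambda^{1/2}\norm g_{s+1/2}\lesssim K^{-1}\norm g_{s+1}.
\]

We estimate $\norm\Phi$ in two ways. First, \eqref{eq:hardy} with $p=R=0$ gives
\[
\norm\Phi\lesssim K^{-1}\norm{\theta\gamma}\lesssim K^{-1}\norm g_1.
\]
Second, \eqref{eq:m} and Lemma~\ref{lem:mellin} give
\[
\big\|(\rho+|\tau|)\big(1+\lambda^{-1}\big||\tau|-r\big|\big)\tilde\gamma\big\|\lesssim\rho\norm\gamma+\norm{\theta\gamma}+\lambda^{-1}\norm\gamma_1\lesssim\norm g_1.
\]
The integral of $(1+\lambda^{-1}||\tau|-r|)^{-2}$ is $O(\lambda)$, uniformly in $r$. By Mellin inversion and the Cauchy--Schwarz inequality,
\[
\rho\norm\gamma_{L^\infty}+\norm{\gamma'}_{L^\infty}\lesssim\norm{(\rho+|\tau|)\tilde\gamma}_{L^1}\lesssim\lambda^{1/2}\norm g_1.
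\]
Inserting this in \eqref{eq:sup} and combining the two estimates, we find
\[
\norm\Phi\lesssim K^{-1/2}\min\{1,(\lambda/\rho)^{1/2}\}\norm g_1.
\]

If $\rho\leq\lambda$, the first term of \eqref{eq:twoparts} is therefore $O(K^{-1/2}\lambda^s\norm g_1)$, and Lemma~\ref{lem:basic}(b) applies. If $\rho\geq\lambda$, it is $O(K^{-1/2}\lambda^{1/2-s}\rho^{2s-1/2}\norm g_1)$. In that case $\lambda^{1/2-s}\rho^{2s-1/2}\leq\rho^{t(s)-1}$, and Lemma~\ref{lem:basic}(a) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $F\in H^\infty$ and $g=\delta_LF$. The smooth vector
\begin{equation}\label{eq:u}
u=\int_{-L/2}^{L/2}\pi(h_x)F\,dx=\frac{2\sin(L\xi/2)}{\xi}F
\end{equation}
satisfies $Vu=g$. Put $\lambda_j=2^j/L$ and decompose
\begin{equation}\label{eq:dyadic}
F=\sum_{j\geq0}F_j,\qquad F_0=\chi(L\xi)F,\qquad F_j=\psi(\xi/\lambda_j)F\quad(j\geq1).
\end{equation}
If $j\geq1$ and $\lambda_j\geq1$, then Proposition~\ref{prop:band} and Lemma~\ref{lem:basic}(b),(d) give
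\begin{equation}\label{eq:high}
\norm{F_j}_s\lesssim2^{-j/2}\lambda_j^{t(s)-t}\norm g_t.
\end{equation}

It suffices to treat $L\leq1$, and then \eqref{eq:high} holds for all $j\geq1$. Moreover $F_0=L^{-1}\phi(L\xi)u$, where $\phi(y)=y\chi(y)/(2\sin(y/2))$ belongs to $C_c^\infty(\R)$. Using Lemma~\ref{lem:basic}(d) and summing, we obtain
\begin{equation}\label{eq:twoterm}
\norm F_s\lesssim L^{-1}\norm u_s+L^{t-t(s)}\norm g_t,\qquad L\leq1.
\end{equation}
By Proposition~\ref{prop:flow} we have $\norm u_s\lesssim\norm g_t$, unless $t=s+1$ and $\nu=2s+1$. Since $t\geq2s+\frac12$, these equalities force $(s,\nu)=(0,1)$ or $(\frac12,2)$. If $(s,t)$ is not exceptional, such components have measure zero. Hence
\begin{equation}\label{eq:smallL}
C_{s,t}(L)\lesssim L^{-1}\qquad\text{for }L\leq1,
\end{equation}
and the theorem follows from Section~\ref{sec:reduction}.\qed

\section{Proof of Theorems~\ref{thm:lower} and \ref{thm:L}}

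\subsection{The upper bound for large $L$}

In this subsection $s>\frac12$ and $L\geq1$. We put
\[
t=2s+\tfrac12,\qquad\sigma=\min\{t-1,1\}\in(\tfrac12,1],\qquad b=1+\tfrac\sigma2.
\]
Note that $b\leq\frac32<t$. Let $F\in H^\infty$ and $g=\delta_LF$, and let $u$ be given by \eqref{eq:u}. We must control the bands with $1/L\leq\lambda\leq1$, and we begin by showing that $g$ is small there.

\begin{lemma}\label{lem:decay}
For $\lambda\geq1/L$ we have $\rho^t\norm{\one_{|\xi|\leq\lambda}\,g}\lesssim\lambda^b\norm g_t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a) we may assume that $\lambda\leq1$, and it is enough to show that
\begin{equation}\label{eq:decay}
\norm{\one_{(0,\lambda]}\,g}\lesssim\lambda^b\rho^{-1-\sigma}\norm g_{1+\sigma}.
\end{equation}

\emph{Case 1: $\nu=2ir$ with $r\geq1$.} For $w\in H^\infty$ let $W=\xi^{-1/2}w$ and
\[
E_w=\big(|\theta W|^2+r^2|W|^2\big)^{1/2}.
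\]
By \eqref{eq:fields}, $(\theta^2+r^2)W=i\xi^{1/2}Uw$. Hence $|\theta E_w|\leq\xi^{1/2}|Uw|$ almost everywhere. Since $\min_{[1,2]}E_w\lesssim\norm w_1$, integration gives $E_w\lesssim\norm w_1$ on $(0,1]$. So $\norm{\one_{(0,\lambda]}w}\lesssim\lambda^{1/2}\rho^{-1}\norm w_1$, and by interpolation
\[
\norm{\one_{(0,\lambda]}w}\lesssim\lambda^{\sigma/2}\rho^{-\sigma}\norm w_\sigma,\qquad0<\lambda\leq1.
\]
From $g=-i\xi u$ we get $E_g\lesssim\xi^{1/2}(\rho|u|+|\theta u|)$, so $E_g$ tends to zero along some sequence $\xi\to0$. Integrating from $0$ and applying the last display to $w=Ug$, we find for $\xi\leq1$ that
\[
E_g(\xi)\leq\xi^{1/2}\norm{\one_{(0,\xi]}Ug}\lesssim\xi^{(1+\sigma)/2}\rho^{-\sigma}\norm g_{1+\sigma}.
\]
As $|g|\leq r^{-1}\xi^{1/2}E_g$, this proves \eqref{eq:decay}.

\emph{Case 2: $\nu\geq1$ is an integer.} By Lemma~\ref{lem:basic}(e),
\[
\norm{|\xi|^{-3/2}g}=\norm{|\xi|^{-1/2}u}\lesssim\norm{|U|^{1/2}u}.
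\]
If $\nu\neq2$, the right side is $O(\rho^{-2}\norm g_{3/2})$ by \eqref{eq:casimir}. If $\nu=2$, it is $O(\norm g_{1+\sigma})$ by Proposition~\ref{prop:flow}, because $\sigma>\frac12$. In both cases \eqref{eq:decay} follows.

\emph{Case 3: $\nu$ lies in the compact set $[0,\nu_0]\cup i[0,2]$.} We claim that all $w\in H^\infty$ satisfy
\begin{equation}\label{eq:poincare}
\norm{\one_{(0,1]}w}\lesssim\norm{U^2w}+\sum_{j=0}^3|w(2^j)|.
\end{equation}
By \eqref{eq:Uk}, $P_2(\theta)w=-\xi^2U^2w$. The four roots $\beta$ of $P_2$ satisfy $\re\beta\geq(1-\nu_0)/2$ and $|\im\beta|\leq1$. On $(0,8]$, the operator $\theta-\beta$ has the right inverse
\[
v\longmapsto-\int_\xi^8(\xi/y)^\beta v(y)\,\frac{dy}y,
\]
which is bounded from $L^2(d\xi/\xi)$ to $L^2(d\xi/\xi)\cap L^\infty$. Composing the four inverses, we can write $w=w_0+w_1$ on $(0,8]$, where $P_2(\theta)w_0=0$ and both norms of $w_1$ are $O(\norm{U^2w})$.

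The norm of $\one_{(0,1]}w_0$ is bounded by the Cauchy data of $w_0$ at $1$, uniformly in $\nu$. The linear map from these data to $(w_0(2^j))_{j=0}^3$ is continuous in $\nu$. It is also invertible: distinct roots give distinct numbers $2^\beta$, so the relevant (possibly confluent) Vandermonde determinant is nonzero. By compactness its inverse is uniformly bounded, and \eqref{eq:poincare} follows.

Since $\lambda\geq1/L$, we may increase $\lambda$ by a factor of at most $8$ so that $\lambda\in\frac{2\pi}L\Z$. Then $v=S_\lambda g$ vanishes at $1,2,4,8$. Write $v=v_1+v_2$ with $v_1=\chi(iU)v$. The vector $v_1$ is smooth, being an average of $v$ along $\exp(\R U)$ against a Schwartz function. By the spectral theorem,
\[
\norm{U^2v_1}+\norm{v_2}+\norm{Uv_2}\lesssim\norm{|U|^{3/2}v}.
\]
The one-dimensional Sobolev inequality and Lemma~\ref{lem:local} give
\[
|v_1(2^j)|=|v_2(2^j)|\lesssim\norm{v_2}+\norm{Uv_2},\qquad 0\leq j\leq 3.
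\]
Applying \eqref{eq:poincare} to $v_1$, we conclude that
\[
\norm{\one_{(0,\lambda]}\,g}=\norm{\one_{(0,1]}v}\lesssim\norm{|U|^{3/2}v}\lesssim\lambda^{3/2}\norm g_{3/2}.\qedhere
\]
\end{proof}

An iteration of Lasota--Yorke type turns this into a Sobolev bound.

\begin{lemma}\label{lem:renorm}
For $1/L\leq\lambda\leq1$ we have $\norm{\chi S_\lambda g}_t\lesssim\lambda^b\norm g_t$.
\end{lemma}

\begin{proof}
Let $B(\lambda)=\lambda^{-b}\norm{\chi S_\lambda g}_t$. For $R\geq2$ we have $\chi S_\lambda g=\chi\cdot S_{1/R}(\chi S_{R\lambda}g)$. Lemma~\ref{lem:local} and \eqref{eq:scaling} give
\[
\norm{\chi S_\lambda g}_t\leq C_0R^{-t}\norm{\chi S_{R\lambda}g}_t+C_0\rho^t\norm{\one_{|\xi|\leq2R\lambda}\,g},
\]
where $C_0$ does not depend on $R$. Fix $R$ with $C_0R^{b-t}\leq\frac12$. By Lemma~\ref{lem:decay},
\[
B(\lambda)\leq\tfrac12B(R\lambda)+C\norm g_t\qquad\text{for }\lambda\geq1/L.
\]
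On $[1,R]$ we have $B\lesssim\norm g_t$ by Lemma~\ref{lem:basic}(c),(d). The lemma follows by iteration.
\end{proof}

\begin{proposition}\label{prop:largeL}
For $s>\frac12$ and $L\geq1$ we have $C_{s,2s+1/2}(L)\lesssim\omega_s(L)$.
\end{proposition}

\begin{proof}
We use the decomposition \eqref{eq:dyadic}. By \eqref{eq:high}, the terms with $\lambda_j>1$ contribute $O(L^{-1/2}\norm g_t)$ in total.

Let $\lambda_j\leq1$. By \eqref{eq:scaling}, the vector $\delta_{2^j}S_{\lambda_j}F_j$ equals $\chi S_{\lambda_0}g$ if $j=0$. If $j\geq1$, it equals
\[
\psi S_{\lambda_j}g=(1-\chi(2\xi))\,\chi S_{\lambda_j}g.
\]
In both cases its $W^t$ norm is $O(\lambda_j^b\norm g_t)$ by Lemma~\ref{lem:renorm}. For $j=0$ we apply \eqref{eq:smallL} with time step $1$. For $j\geq1$ we apply Proposition~\ref{prop:band} with $\lambda=1$ and time step $2^j$. Together with Lemma~\ref{lem:basic}(c), this gives
\[
\norm{F_j}_s\lesssim\lambda_j^{-s}\,2^{-j/2}\lambda_j^b\norm g_t=L^{-1/2}\lambda_j^{\,b-s-1/2}\norm g_t.
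\]
The exponent $b-s-\frac12$ equals $\min\{\frac14,1-s\}$. For $s\neq1$, summing the geometric series over $1/L\leq\lambda_j\leq1$ gives the result. For $s=1$, the operators \eqref{eq:fields} are local and the supports of the $F_j$ have bounded overlap. Hence
\[
\norm F_1^2\lesssim\sum_j\norm{F_j}_1^2\lesssim L^{-1}(1+\log L)\norm g_t^2.\qedhere
\]
\end{proof}

\subsection{Lower bounds}

The first two obstructions come from frequencies near $0$.

\begin{lemma}\label{lem:necessary}
Let $\pi\neq0$ have a spectral gap. If $t<s+1$, or if $(s,t)$ is exceptional, then $C_{s,t}(L)=\infty$.
\end{lemma}

\begin{proof}
The dilations $S_\lambda$ are defined in any representation by the geodesic flow. Fix $0\neq v\in W^\infty$, and let $F=S_{1/\epsilon}v$ with $\epsilon$ small. Then $\norm F_s\gtrsim\epsilon^{-s}\norm{|U|^sv}$, and $|U|^sv\neq0$ by Mautner's lemma. On the other hand,
\[
\norm{\delta_LF}_t=\norm{S_{1/\epsilon}\delta_{\epsilon L}v}_t\lesssim\epsilon^{1-t}L\norm v_{t+1}.
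\]
So $C_{s,t}(L)<\infty$ requires $t\geq s+1$.

Now let $(s,t)$ be exceptional. We may take $L=1$ and work in the discrete series with $\nu=2s+1$, where $\alpha_+=s+1=t$. The function $v=\xi^{s+1}\chi(\xi)$ is a smooth vector, since it is the lowest weight vector times an element of $C_c^\infty(\R)$. By Lemma~\ref{lem:basic}(c), the functions
\[
g_\epsilon=v-\epsilon^{s+1}S_{1/\epsilon}v=\xi^{s+1}\big(\chi(\xi)-\chi(\xi/\epsilon)\big)
\]
are bounded in $W^{s+1}$. They are supported in $[\epsilon,2]$, so $g_\epsilon=\delta_1F_\epsilon$ with $F_\epsilon\in C_c^\infty(\Omega)$. We have $|F_\epsilon|\geq\xi^s$ on $[2\epsilon,1]$. By Lemma~\ref{lem:basic}(e),
\[
\norm{F_\epsilon}_s^2\gtrsim\norm{\xi^{-s}F_\epsilon}^2\geq\log\frac1{2\epsilon},
\]
which is unbounded.
\end{proof}

The remaining obstruction comes from the spherical principal series. For $\eta>0$ define the open set
\[
\mathcal R(L,\eta)=\big\{r>1/\eta:\ |k^{ir}-1|<\eta\ \text{ for all integers }1\leq k\leq L\big\}.
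\]

\begin{proposition}\label{prop:example}
Let $s>0$, $t\geq0$ and $L\geq8\pi$. There is $\eta>0$ such that for every $r\in\mathcal R(L,\eta)$, the spherical principal series with $\nu=2ir$ contains a smooth vector $F_r$ with
\[
\norm{\delta_LF_r}_t\lesssim r^t,\qquad\norm{F_r}_s\gtrsim\omega_s(L)\,r^{2s+1/2}.
\]
The implied constants depend only on $s$ and $t$. The vector $F_r$ depends continuously on $r$, and each of its Sobolev norms is locally bounded in $r$.
\end{proposition}

\begin{proof}
We write $o(1)$ for a quantity that tends to $0$ as $\eta\to0$, with $L$ fixed, uniformly in $r\in\mathcal R(L,\eta)$.

For $\phi\in C_c^\infty(\R)$, the functions $|\xi|^{\alpha_\pm}\phi$ are smooth vectors, see Appendix~\ref{app}. The fields $V$, $X$ and $U$ act on them by replacing $\phi$ with
\[
-i\xi\phi,\qquad-2(\theta+\alpha_\pm)\phi,\qquad-i(\theta+1\pm\nu)\phi',
\]
respectively. Each of these has degree at most one in $\nu$. By logarithmic convexity it follows that
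\begin{equation}\label{eq:cheap}
\norm{|\xi|^{\alpha_\pm}\phi}_t\leq C_{\phi,t}\,r^t,\qquad r\geq1.
\end{equation}

Let $\xi_k=2\pi k/L$ and
\[
g^0(\xi)=\xi\,|\xi|^{1/2}\sin\big(r\log|\xi/\xi_1|\big)\,\chi(\xi).
\]
This is a combination of the two functions $|\xi|^{\alpha_\pm}\xi\chi(\xi)$ with coefficients of modulus $\frac12$. So $\norm{g^0}_t\lesssim r^t$, uniformly in $L$. By the definition of $\mathcal R(L,\eta)$, we have $g^0(\xi_k)=o(1)$ for $0<|k|\leq L$, and $g^0(\xi_k)=0$ for $|k|>L$. Choose $\phi_k\in C_c^\infty(\R\setminus\{0\})$, independent of $r$, with $\phi_k(\xi_k)=1$ and $\phi_k(\xi_l)=0$ for $l\neq k$. Put
\[
g=g^0-\sum_{0<|k|\leq L}g^0(\xi_k)\,|\xi/\xi_k|^{\alpha_+}\phi_k,\qquad F_r=\frac{ig}{2\sin(L\xi/2)}.
\]
By \eqref{eq:cheap}, the correction has $W^t$ norm $o(1)r^t$. Thus $\norm g_t\lesssim r^t$ for small $\eta$.

The function $g$ vanishes at every $\xi_k$, and $\xi/\sin(L\xi/2)$ is smooth near $0$. So $F_r=|\xi|^{\alpha_+}\phi_++|\xi|^{\alpha_-}\phi_-$, with $\phi_\pm\in C_c^\infty(\R)$ depending continuously on $r$. In particular $F_r$ is smooth and $\delta_LF_r=g$.

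It remains to bound $\norm{F_r}_s$ from below. Let $0<\xi_k\leq1$, and write $\xi=\xi_ke^{z/r}$ with $1\leq z\leq2$. Then $g(\xi)=\xi_k^{3/2}\sin z+o(1)$ and $2\sin(L\xi/2)=(-1)^kL\xi_kzr^{-1}(1+o(1))$. Therefore
\[
F_r(\xi)=i(-1)^k\,\frac{r\,\xi_k^{1/2}}L\Big(\frac{\sin z}z+o(1)\Big).
\]
Let $n=\lceil s\rceil$. The operator $(1+\partial_z^2)^n$ does not annihilate $(\sin z)/z$ on $(1,2)$. We can thus fix a real $\varphi\in C_c^\infty((1,2))$ with
\[
\int\frac{\sin z}z\,(1+\partial_z^2)^n\varphi\,dz=1.
\]
Define $\Psi_k(\xi)=r^{1/2}\varphi(r\log(\xi/\xi_k))$ for $\xi>0$, and $\Psi_k=0$ for $\xi<0$. For small $\eta$ these functions have disjoint supports. Since $\theta=r\partial_z$, formula \eqref{eq:Uk} gives
\[
U^n\Psi_k=(-ir^2/\xi_k)^n\,r^{1/2}\big((1+\partial_z^2)^n\varphi+o(1)\big).
\]
Using $d\xi/\xi=dz/r$, we obtain for small $\eta$
\begin{gather*}
\norm{\Psi_k}\lesssim1,\qquad\norm{U^n\Psi_k}\lesssim(r^2/\xi_k)^n,\\
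|\langle F_r,U^n\Psi_k\rangle|\gtrsim L^{-1}(r\xi_k)^{1/2}(r^2/\xi_k)^n.
\end{gather*}

Given numbers $d_k\geq0$, not all zero, let $\Psi=\sum_{0<\xi_k\leq1}e_kd_k\Psi_k$. Here the $e_k$ have modulus one and are chosen so that all terms of $\langle F_r,U^n\Psi\rangle$ have the same argument. By the spectral theorem and H\"older's inequality,
\[
|\langle F_r,U^n\Psi\rangle|\leq\norm{|U|^sF_r}\,\norm\Psi^{s/n}\,\norm{U^n\Psi}^{1-s/n}.
\]
Consequently
\[
\norm{F_r}_s\gtrsim\frac{r^{2s+1/2}}L\cdot\frac{\sum_k d_k\,\xi_k^{1/2-n}}{\big(\sum_k d_k^2\big)^{s/(2n)}\big(\sum_k d_k^2\,\xi_k^{-2n}\big)^{(n-s)/(2n)}}.
\]
We choose the $d_k$ according to the value of $s$.
\begin{itemize}
\item If $s>1$, take $d_1=1$ and all other $d_k=0$. The last fraction equals $\xi_1^{1/2-s}\gtrsim L^{s-1/2}$.
\item If $s<1$, take $d_k=1$ when $\frac12\leq\xi_k\leq1$ and $d_k=0$ otherwise. The fraction is comparable to $L^{1/2}$.
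\item If $s=1$, take $d_k=\xi_k^{-1/2}$. The fraction equals $(\sum_k\xi_k^{-1})^{1/2}$, which is comparable to $(L\log L)^{1/2}$.
\end{itemize}
In each case $\norm{F_r}_s\gtrsim\omega_s(L)r^{2s+1/2}$.
\end{proof}

These representations occur for every lattice.

\begin{lemma}\label{lem:transfer}
Let $\mathcal H=L^2_0(M)$, $s>0$, $t\geq0$ and $L\geq8\pi$. There are arbitrarily large $r$ such that
\[
C_{s,t}(L)\gtrsim\omega_s(L)\,r^{2s+1/2-t}.
\]
\end{lemma}

\begin{proof}
Let $\eta$ be given by Proposition~\ref{prop:example}. By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large $r$ with $|k^{ir}-1|<\eta/2$ for all $k\leq L$. Hence $\mathcal R(L,\eta)$ contains compact intervals $I$, of a fixed length $\ell\in(0,1]$, arbitrarily far from the origin.

If $\Gamma$ is cocompact, Weyl's law \eqref{eq:weyl} shows that every such interval far enough out contains an $r$ for which the spherical principal series with $\nu=2ir$ occurs in $L^2_0(M)$. We test \eqref{eq:apriori} on $F_r$. If $\Gamma$ is not cocompact, $L^2_0(M)$ contains the direct integral of these representations with respect to $dr$. We then test \eqref{eq:apriori} on the smooth vector $\int_I^\oplus F_r\,dr$.
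\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Section~\ref{sec:reduction} we must show that $C_{s,t}(L)=\infty$, and it is enough to do so for one value of $L$. Lemma~\ref{lem:necessary} covers the exceptional pairs and the range $t<s+1$. In the remaining range $s+1\leq t<2s+\frac12$, let $r\to\infty$ in Lemma~\ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Let $t=2s+\frac12$. The upper bound is \eqref{eq:smallL} for $L\leq1$ and Proposition~\ref{prop:largeL} for $L\geq1$. For $L\geq8\pi$, the lower bound is Lemma~\ref{lem:transfer}. For $L\leq8\pi$, fix a nonzero $F\in W^\infty$. By \eqref{eq:u}, $\norm{\delta_LF}_t\lesssim L\norm F_{t+1}$. Hence $C_{s,t}(L)\geq cL^{-1}$, and $L^{-1}$ is comparable to $\omega_s(L)$ in this range.
\end{proof}

\appendix

\section{Unitary representations of $\SL(2,\R)$}\label{app}

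We list the standard facts used above. For the model, see \cite[Section~2.1 and Appendix~A]{TW}, \cite[Section~3]{FFT} and \cite{Go}.

The nontrivial irreducible unitary representations are the principal series ($\nu\in i\R$), the complementary series ($0<\nu<1$), the mock discrete series ($\nu=0$) and the discrete series ($\nu=1,2,\dots$). The first two act on functions on the line. The last two act on holomorphic or antiholomorphic functions on the upper half-plane. In each case, take the Fourier transform and multiply by $|\xi|^{(1-\nu)/2}$. Up to a constant, this is a unitary map onto $L^2(\Omega,d\xi/|\xi|)$, and it carries the vector fields to \eqref{eq:fields}. The set $\Omega$ is $\R\setminus\{0\}$ for the first two families and a half-line for the last two.

In the discrete and mock discrete series with $\Omega=(0,\infty)$, the lowest weight vector is $\xi^{\alpha_+}e^{-\xi}$. The finite sums of weight vectors are its products with polynomials.

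In the principal and complementary series, Schwartz functions on the line are smooth vectors. Hence $|\xi|^{\alpha_-}\phi\in H^\infty$ for $\phi\in C_c^\infty(\R)$. In the spherical principal series with $\nu\neq0$, the intertwining operator between the parameters $\nu$ and $-\nu$ multiplies the Fourier transform by a constant times $|\xi|^{-\nu}$. The two parameters therefore give the same model, and $|\xi|^{\alpha_+}\phi\in H^\infty$ as well.

Finally, let $\Gamma$ be a lattice; see \cite{GGP,Iw,Ve} for the following facts. The Laplace operator of the associated hyperbolic surface or orbifold has only finitely many eigenvalues below $\frac14$, so $L^2_0(M)$ has a spectral gap. Each eigenvalue $\frac14+r_j^2$ with $r_j\geq0$ gives a copy in $L^2_0(M)$ of the spherical principal series with $\nu=2ir_j$. If $\Gamma$ is cocompact, then for some constants $c>0$ and $c'$,
\begin{equation}\label{eq:weyl}
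\#\{j:0\leq r_j\leq T\}=cT^2+c'T+O(T/\log T).
\end{equation}
If $\Gamma$ is not cocompact, Eisenstein series embed in $L^2_0(M)$ the direct integral of the spherical principal series with $\nu=2ir$, over $r>0$ with Lebesgue measure.

\end{document}
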